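\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\AES}{\mathrm{AES}}
\newcommand{\cir}{\mathrm{circ}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{Quantum Josephson Circuits from the Reduced BCS Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

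\begin{document}
\maketitle

\begin{abstract}
We consider a network of superconducting islands, each described by the number-conserving reduced BCS Hamiltonian with $N$ levels, and coupled by single-electron tunnelling and a charging energy. We prove that, as $N\to\infty$, every min--max value converges to that of the Ambegaokar--Eckern--Sch\"on Hamiltonian, in which one quantum phase per island interacts with Bogoliubov quasiparticles. Transition amplitudes between charge states converge as well. No parameter is assumed small. An adiabatic elimination of the quasiparticles then gives the standard quantum circuit Hamiltonian, with the Ambegaokar--Baratoff Josephson energies, both for the spectrum and for the gate-driven dynamics. For a junction of finite transparency we obtain the frequency and the anharmonicity of the transmon. A central step is to show that an isolated island with a fixed even number of electrons has a spectral gap tending to $2\Delta$.
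\end{abstract}

\tableofcontents

\section{Introduction}

A superconducting circuit consists of metallic islands that exchange electrons through thin barriers. Each island contains a very large number of electrons, but in practice it is described by a single quantum degree of freedom. For one junction this description is the Cooper pair box Hamiltonian
\begin{equation}\label{eq:CPB}
4E_C(m-n_g)^2-E_J\cos\varphi,\qquad m=-\ii\partial_\varphi ,
\end{equation}
which for $E_J\gg E_C$ is the transmon qubit \cite{Koch}.

The usual route to \eqref{eq:CPB} is to quantize Josephson's classical equations \cite{Jos}. Those equations already come from quantum mechanics, so this step ought to be a theorem about the many-electron system. A functional integral argument was given by Ambegaokar, Eckern and Sch\"on in 1982 \cite{AES,ESA}, and the need for a direct and controlled derivation has been raised repeatedly \cite{Al,BCFNV,LPS}. The rigorous results known to us concern quasi-spin models, in which all kinetic energies are equal and electrons cross the barrier only in pairs.

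We derive \eqref{eq:CPB}, and its analogue for any network of junctions and capacitors, from the reduced BCS Hamiltonian with kinetic energy and single-electron tunnelling. The derivation has two steps. First the number $N$ of levels per island tends to infinity. What remains is one phase per island, coupled to a gapped Fermi field. Then we use that the phases are slow when the charging energy is small, so that the Fermi field follows its instantaneous ground state.

Most of the work goes into the first step. The total energy is of order $N$, while individual eigenvalues have to be identified up to $o(1)$. In particular, we must show that the many-electron system has no low-lying states besides those of the circuit.

We now define the three Hamiltonians involved.

\subsection{The many-electron Hamiltonian}

There are $I\ge1$ islands with $N$ spin-degenerate levels each. Let $c_{ik\sigma}$ be the fermionic annihilation operators, where $1\le i\le I$, $1\le k\le N$ and $\sigma\in\{\up,\dn\}=\{+1,-1\}$. Island $i$ has the reduced BCS Hamiltonian \cite{BCS,vDR}
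\begin{equation}
H_i=\sum_{k,\sigma}\xi_{ik}\,c_{ik\sigma}^*c_{ik\sigma}-G_iB_i^*B_i,\qquad B_i=\sum_k c_{ik\dn}c_{ik\up},
\end{equation}
with energies $\xi_{ik}$ measured from the chemical potential. Given $\Delta_i^N>0$, define $E_{ik},u_{ik},v_{ik}>0$ by
\begin{equation}\label{eq:uv}
E_{ik}^2=\xi_{ik}^2+(\Delta_i^N)^2,\qquad u_{ik}^2=\frac12\Big(1+\frac{\xi_{ik}}{E_{ik}}\Big),\qquad v_{ik}^2=1-u_{ik}^2 .
\end{equation}
The coupling constant $G_i$ and a reference number of pairs $n_i\in\mathbb N$ both depend on $N$. We assume throughout that the gap and number equations hold,
\begin{equation}\label{eq:gapeq}
\frac1{G_i}=\sum_k\frac1{2E_{ik}},\qquad \Big|n_i-\sum_kv_{ik}^2\Big|\le1,
\end{equation}
and that, as $N\to\infty$,
\begin{equation}
\Delta_i^N\to\Delta_i>0,\qquad \max_k|\xi_{ik}-\xi_i(k/N)|\to0 ,
\end{equation}
where $\xi_i\in C([0,1])$ vanishes somewhere. The functions $E_i,u_i,v_i$ on $[0,1]$ are defined from $\xi_i,\Delta_i$ as in \eqref{eq:uv}. The standard example is a half-filled band of equidistant levels in $[-D,D]$ with $G_i=g/N$, for any $g>0$. There $\Delta_i=D/\sinh(2D/g)$.

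Tunnelling is specified by a self-adjoint trace class operator $\tau=(\tau_{ii'})$ on $L^2([0,1])\otimes\mathbb C^I$ with $\tau_{ii}=0$. Its kernel may be complex, which allows for magnetic fluxes. We identify $\mathbb C^N$ isometrically with the step functions of mesh $1/N$, and second quantize the compression of $\tau$:
\begin{equation}
T_N=\sum_{i,i',k,l,\sigma}\tau_{ii'}^{kl}\,c_{ik\sigma}^*c_{i'l\sigma},\qquad
\tau_{ii'}^{kl}=N\int_{\frac{k-1}N}^{\frac kN}\int_{\frac{l-1}N}^{\frac lN}\tau_{ii'}(x,y)\,\dd y\,\dd x .
\end{equation}
The excess charge on island $i$ and the charging energy are
\begin{equation}
\nu_i=\sum_{k,\sigma}c_{ik\sigma}^*c_{ik\sigma}-2n_i,\qquad \mathcal C(\nu)=(\nu-q)\cdot\mathsf E\,(\nu-q).
\end{equation}
Here $\mathsf E$ is a positive definite matrix, proportional to the inverse capacitance matrix, and $q\in\mathbb R^I$ is the vector of gate charges. The many-electron Hamiltonian is
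\begin{equation}\label{eq:HN}
H_N=\sum_iH_i+T_N+\mathcal C(\nu)\qquad\text{on the subspace }\ \sum_i\nu_i=0 .
\end{equation}

We call a state \emph{paired} if no level is singly occupied. Consider the paired states with $n_i+m_i$ pairs on island $i$, for all $i$. By the Perron--Frobenius theorem, $\sum_iH_i$ has a unique normalized ground state $\Omega_{N,m}$ among them with positive coefficients in the pair occupation basis. We set $\Omega_{N,m}=0$ if there are no such states, and we denote the eigenvalue of $\Omega_{N,0}$ by $\mathcal E_N$. With $\mathbb Z_0^I=\{m\in\mathbb Z^I:\sum_im_i=0\}$, superpositions of these charge states are written as
\begin{equation}
\mathcal I_N\psi=\sum_m\psi(m)\,\Omega_{N,m},\qquad\psi\in\ell^2(\mathbb Z_0^I).
\end{equation}

\subsection{The Ambegaokar--Eckern--Sch\"on Hamiltonian}

Let $\mathcal F$ be the fermionic Fock space over $L^2([0,1])\otimes\mathbb C^I\otimes\mathbb C^2$, with vacuum $\Omega_{\mathcal F}$ and annihilation operators $a_{i\sigma}(x)$. Let $\Pi_i$ be the parity of the number of particles with index $i$. The fields
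\[
d_{i\sigma}(x)=u_i(x)a_{i\sigma}(x)+\sigma v_i(x)a_{i,-\sigma}^*(x)
\]
satisfy the canonical anticommutation relations (CAR). For $\theta\in\mathbb T^I=(\mathbb R/2\pi\mathbb Z)^I$ we put
\begin{equation}\label{eq:h}
h(\theta)=\dd\Gamma(E)+T(\theta),\qquad
T(\theta)=\sum_{i,i',\sigma}e^{\ii(\theta_i-\theta_{i'})}\iint\tau_{ii'}(x,y)\,d_{i\sigma}^*(x)d_{i'\sigma}(y)\,\dd x\,\dd y .
\end{equation}
The operator $T(\theta)$ is bounded because $\tau$ is trace class. The Hamiltonian form of the model of \cite{AES} is
\begin{equation}\label{eq:HAES}
H_\AES=\mathcal C(-\ii\nabla_\theta)+h(\theta).
\end{equation}
It acts on the space $\mathscr H_\AES$ of those $\Psi\in L^2(\mathbb T^I;\mathcal F)$, with normalized Haar measure, that are invariant under a common shift of all $\theta_i$ and satisfy
\begin{equation}\label{eq:parity}
\Psi(\theta+\pi\mathbf e_i)=\Pi_i\Psi(\theta),\qquad i=1,\dots,I .
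\end{equation}
The first condition fixes the total charge. The second says that the charge of an island is odd exactly when its number of quasiparticles is odd. The superconducting phases are $\varphi_i=2\theta_i$.

\subsection{The circuit Hamiltonian}

We identify $\psi\in\ell^2(\mathbb Z_0^I)$ with the function $\sum_m\psi(m)e^{\ii m\cdot\varphi}$, and embed it in $\mathscr H_\AES$ by $(\mathcal I\psi)(\theta)=\sum_m\psi(m)e^{2\ii m\cdot\theta}\,\Omega_{\mathcal F}$. The circuit Hamiltonian is
\begin{equation}\label{eq:Hcirc}
H_\cir=\mathcal C(2m)+V_J(\varphi),\qquad
V_J(\varphi)=-\mathfrak e-\sum_{i<i'}\operatorname{Re}\big(J_{ii'}e^{\ii(\varphi_i-\varphi_{i'})}\big).
\end{equation}
In the following formulas, functions with index $i$ are evaluated at $x$ and those with index $i'$ at $y$:
\begin{equation}\label{eq:J}
J_{ii'}=\iint\frac{\Delta_i\Delta_{i'}\,\tau_{ii'}(x,y)^2}{E_iE_{i'}(E_i+E_{i'})}\,\dd x\,\dd y,\qquad
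\mathfrak e=\sum_{i<i'}\iint\Big(1-\frac{\xi_i\xi_{i'}}{E_iE_{i'}}\Big)\frac{|\tau_{ii'}(x,y)|^2}{E_i+E_{i'}}\,\dd x\,\dd y .
\end{equation}
For $I=2$, $\mathsf E=\frac12E_C\mathbf 1$, $q=(2n_g,-2n_g)$ and real $\tau$, this is \eqref{eq:CPB} with $E_J=J_{12}$, up to the constant $\mathfrak e$.

For example, let $\tau_{12}(x,y)=\tau_0$, and let both islands have the gap $\Delta$ and the constant density of states $\rho=1/(2D)$ on $[-D,D]$. As $D\to\infty$ with $\rho\tau_0$ fixed, $J_{12}\to\pi^2\rho^2\tau_0^2\Delta$. This is the formula of Ambegaokar and Baratoff \cite{AB}.

\section{Main results}

For a semibounded self-adjoint operator $H$ we denote by $\lambda_0(H)\le\lambda_1(H)\le\dots$ its min--max values. When we discuss dynamics, the gate charges $q=q(t)$ may be any continuous function of time.

\subsection{The limit of large islands}

Our first theorem holds for all tunnelling operators and all charging energies.

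\begin{theorem}\label{thm:AES}
\begin{itemize}
\item[(i)] For every $j\ge0$,
\[
\lim_{N\to\infty}\big(\lambda_j(H_N)-\mathcal E_N\big)=\lambda_j(H_\AES).
\]
\item[(ii)] Let $\mathbb U_N(t)$ and $\mathbb U_\AES(t)$ be the propagators of $H_N(t)-\mathcal E_N$ and $H_\AES(t)$. For all $t\in\mathbb R$ and $\psi,\psi'\in\ell^2(\mathbb Z_0^I)$,
\[
\lim_{N\to\infty}\la\mathcal I_N\psi',\mathbb U_N(t)\mathcal I_N\psi\ra=\la\mathcal I\psi',\mathbb U_\AES(t)\mathcal I\psi\ra .
\]
\end{itemize}
\end{theorem}

Part (i) counts multiplicities. Below the essential spectrum of $H_\AES$, it therefore accounts for every eigenvalue of the many-electron system. For $I=1$ it says that $\lambda_1(H_N)-\lambda_0(H_N)\to2\Delta_1$.

\subsection{Circuit quantization}

The circuit Hamiltonian appears when the Josephson and charging energies are both small compared with the gaps. Their ratio is arbitrary. We set
\[
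H_N^\ve=\sum_iH_i+\ve T_N+\ve^2\mathcal C(\nu),
\]
and let $\mathbb U_N^\ve(t)$ solve $\ii\ve^2\partial_t\mathbb U_N^\ve=(H_N^\ve(t)-\mathcal E_N)\mathbb U_N^\ve$ with $\mathbb U_N^\ve(0)=1$.

\begin{theorem}\label{thm:circuit}
\begin{itemize}
\item[(i)] For every $j\ge0$ there are $C,\ve_0>0$ such that, for $0<\ve\le\ve_0$,
\[
\limsup_{N\to\infty}\big|\lambda_j(H_N^\ve)-\mathcal E_N-\ve^2\lambda_j(H_\cir)\big|\le C\ve^3 .
\]
\item[(ii)] Let $\ii\partial_t\psi_t=H_\cir(t)\psi_t$ with $(1+|m|^2)\psi_0\in\ell^2(\mathbb Z_0^I)$. For every $t_0>0$ there are $C,\ve_0>0$ such that, for $|t|\le t_0$ and $0<\ve\le\ve_0$,
\[
\limsup_{N\to\infty}\big\|\mathbb U_N^\ve(t)\mathcal I_N\psi_0-\mathcal I_N\psi_t\big\|\le C\ve .
\]
\end{itemize}
\end{theorem}

Part (ii) approximates the full many-electron wave function in norm, on the time scale on which gate pulses act.

\subsection{The transmon at finite transparency}

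We now keep the tunnelling fixed and let only the charging energy be small. Take two identical islands with gap $\Delta$, and $\mathsf E=\frac12E_C\mathbf 1$, $q=(2n_g,-2n_g)$. The junction has $M$ channels. To describe them, divide $[0,1]$ into $M$ equal intervals, and assume that $\xi_1=\xi_2$ maps each of them affinely onto $[-D,D]$. Let $f_1,\dots,f_M$ be their normalized indicator functions, and let
\[
\tau_{12}=\tau_{21}=\sum_{\alpha=1}^M\tau_\alpha|f_\alpha\ra\la f_\alpha|,\qquad\tau_\alpha>0 .
\]
For $\omega\in\mathbb R$ define
\begin{equation}\label{eq:transp}
x_\alpha(\omega)=\frac{\tau_\alpha}D\arctan\frac D{\sqrt{\Delta^2+\omega^2}},\qquad
\mathcal T_\alpha=\frac{4x_\alpha^2}{(1+x_\alpha^2)^2},\qquad
s_\alpha=\frac{\mathcal T_\alpha\Delta^2}{\Delta^2+\omega^2},
\end{equation}
and
\begin{equation}\label{eq:EJ}
E_J=\frac1{4\pi}\sum_\alpha\int_{\mathbb R}s_\alpha\,\dd\omega,\qquad
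\beta=1-\frac32\,\frac{\sum_\alpha\int s_\alpha^2\,\dd\omega}{\sum_\alpha\int s_\alpha\,\dd\omega}.
\end{equation}

\begin{theorem}\label{thm:transmon}
Assume that $\mathcal T_\alpha(0)<1$ for all $\alpha$. For every $j\ge1$, as $E_C\to0$,
\[
\lim_{N\to\infty}\big(\lambda_j(H_N)-\lambda_0(H_N)\big)=j\sqrt{8E_JE_C}-\frac{j(j+1)}2\,\beta E_C+O(E_C^{3/2}).
\]
\end{theorem}

The assumption excludes only perfectly transmitting channels. If $D\to\infty$ with $\tau_\alpha/D$ fixed, the transparencies $\mathcal T_\alpha$ become constants, and
\[
E_J\to\frac\Delta4\sum_\alpha\mathcal T_\alpha,\qquad\beta\to1-\frac34\,\frac{\sum_\alpha\mathcal T_\alpha^2}{\sum_\alpha\mathcal T_\alpha}.
\]
These are the values obtained in \cite{Kr} by inserting Beenakker's potential \cite{Be} into \eqref{eq:CPB}. For small transparencies one recovers the anharmonicity $-E_C$ of \cite{Koch}.

All three theorems concern the reduced BCS interaction, which is of mean-field type, at zero temperature. The limit $N\to\infty$ is taken first, and our proof gives no rate in $N$. Geometric inductances are not part of the model.

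\subsection{Comparison with the literature}

We discuss the three groups of results that are closest to ours.\medskip

\noindent\textit{Quasi-spin models of the junction.}
Mathematical models of the Josephson effect go back at least to Hepp \cite{He}; see also \cite{Na}. The closest rigorous result is due to Benatti, Carollo, Floreanini, Narnhofer and Valiera \cite{BCFNV}. They obtain the dynamics generated by \eqref{eq:CPB} as a large $N$ limit for two strong-coupling quasi-spin BCS models. They also treat positive temperature, which we do not. In their model the kinetic energy is constant, there are no unpaired electrons, and pair tunnelling is part of the Hamiltonian. Here pair tunnelling and its amplitude are derived from single-electron processes. We also determine the low-lying spectrum with multiplicities, and we cover general networks and finite transparency.\medskip

\noindent\textit{Formal derivations.}
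The works \cite{AES,ESA} use a saddle point approximation of a functional integral. Liao, Powell and Stace \cite{LPS} start from a Hamiltonian of the form \eqref{eq:HN} and project it onto a span of BCS states. B\'acsi, Ili\v cin and \v Zitko \cite{BIZ} start from a mean-field Hamiltonian with an auxiliary condensate variable, and apply a Schrieffer--Wolff expansion. Theorem~\ref{thm:AES} justifies this type of starting point. Alicki \cite{Al} proposed, for a different tunnelling term and $E_C$ comparable to $\Delta$, that excited Cooper pairs form a highly degenerate level between the two qubit states. For \eqref{eq:HN}, no such level occurs in the regimes of Theorems~\ref{thm:circuit} and~\ref{thm:transmon}.\medskip

\noindent\textit{The isolated superconductor.}
Quasiparticle operators with an operator-valued order parameter appear in Bogoliubov's analysis of the reduced model \cite{Bo} and in \cite{Jos}. Haag \cite{Ha} observed that the order parameter becomes central in the infinite system. We use both ideas. A volume-independent bound on the error of the BCS ground state energy is given in \cite{HP}. The excitation gap $2\Delta$ is predicted by Anderson's random phase approximation \cite{An} and by Richardson's large $N$ expansion of the Bethe equations \cite{Ri}. We need it as a lower bound on all excited states at fixed particle number, and we prove it without using integrability.

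\subsection{Outline of the paper}

Section~\ref{sec:aux} contains estimates for the projected BCS state and a sum of squares formula for the island Hamiltonian. In Section~\ref{sec:limit} we construct a limit Hilbert space on which the order parameter is unitary and the quasiparticles evolve freely. This shows that each singly occupied level costs at least $\Delta$.

Section~\ref{sec:gap} treats the paired states. We show that an eigenvector with excitation energy below $2\Delta$ depends only on Gaussian collective variables, and that the quadratic Hamiltonian of these variables has no excited state in that range. Theorem~\ref{thm:AES} is proved in Section~\ref{sec:AES}. In Section~\ref{sec:BO} we eliminate the quasiparticles and prove Theorems~\ref{thm:circuit} and~\ref{thm:transmon}.

Appendix~\ref{app:prob} proves the probabilistic lemmas. Appendix~\ref{app:Andreev} computes the ground state energy of $h(\theta)$ for the $M$-channel junction.

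\section{Auxiliary estimates}\label{sec:aux}

\subsection{Definitions and notation}

In this section and in Section~\ref{sec:gap} we consider one island and drop the index $i$. In identities at finite $N$, the letter $\Delta$ stands for $\Delta^N$. The notation $X\lesssim Y$ and $O(\cdot)$ refers to constants independent of $N$ and of the level indices. For operators, $O(\cdot)$ is meant in norm. Note that $u_k$ and $v_k$ are bounded away from zero, and that $GN\to g_0\in(0,\infty)$. We will use
\begin{equation}\label{eq:w}
2E_ku_kv_k=\Delta,\qquad G\sum_ku_kv_k=\Delta,\qquad w_k:=\frac{v_k}{u_k}=\frac{E_k-\xi_k}\Delta,\qquad\frac1{w_k}=\frac{E_k+\xi_k}\Delta .
\end{equation}
Let $K=H-\mathcal E_N$, $n_{k\sigma}=c_{k\sigma}^*c_{k\sigma}$ and $b_k=c_{k\dn}c_{k\up}$. The normalized order parameter is
\[
S=GB/\Delta .
\]
It is uniformly bounded and commutes with all $c_{k\sigma}$. Its commutators with $S^*$, and with $\sum_kf_kc_{k\sigma}^*$ for $\|f\|\le1$, are $O(1/N)$. The CAR give the exact relations
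\begin{equation}\label{eq:eom}
[H,c_{k\sigma}]=-\xi_kc_{k\sigma}+\sigma\Delta\,c_{k,-\sigma}^*S,\qquad
[H,c_{k,-\sigma}^*]=\xi_kc_{k,-\sigma}^*+\sigma\Delta\,S^*c_{k\sigma}.
\end{equation}
We dress the electrons with $S$ in two ways,
\begin{equation}
\gamma_{k\sigma}=u_kc_{k\sigma}-\sigma v_kc_{k,-\sigma}^*S,\qquad
\tilde\gamma_{k\sigma}=u_kc_{k\sigma}S^*-\sigma v_kc_{k,-\sigma}^*,
\end{equation}
and set $\mathcal N=\sum_{k,\sigma}(\gamma_{k\sigma}^*\gamma_{k\sigma}+\tilde\gamma_{k\sigma}^*\tilde\gamma_{k\sigma})$.

A paired state with $n$ pairs is a function of the set $A\subset\{1,\dots,N\}$ of occupied levels, where $|A|=n$. We write $A-k+l$ for $(A\setminus\{k\})\cup\{l\}$. The normalized projected BCS state is $\Xi(A)\propto\prod_{k\in A}w_k$. The probability measure $\mu=\Xi^2$ is the law of independent Bernoulli variables with means $v_k^2$, conditioned to have sum $n$. For real $g=(g_k)$ we define the collective variable
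\[
X_N(g)=N^{-1/2}\sum_kg_k\big(\mathbf 1_A(k)-v_k^2\big).
\]
For a function $g$ on $[0,1]$ we take $g_k=g(k/N)$.

\subsection{Bounds for conditioned Bernoulli measures}

Let $\Lambda$ be a finite set with weights $z_k>0$ such that $z_k\le\kappa z_l$ for all $k,l$. Let $\mu_r(A)\propto\prod_{k\in A}z_k$ be the corresponding probability measure on subsets of size $r$. For real $f$ put
\[
\mathcal D_{kl}(f)=\mu_r\big[\mathbf 1_{k\in A,\,l\notin A}\,|f(A)-f(A-k+l)|^2\big].
\]

\begin{lemma}\label{lem:BL}
\begin{itemize}
\item[(i)] Let $A$ have law $\mu_r$. If $r<|\Lambda|$, one can add a random element to $A$ so that the result has law $\mu_{r+1}$ and, given $A$, each element is chosen with probability at most $\kappa/(|\Lambda|-r)$. If $r>0$, one can likewise remove an element, with probabilities at most $\kappa/r$, and obtain $\mu_{r-1}$.
\item[(ii)] For $0<r<|\Lambda|$,
\[
\Var_{\mu_r}(f)\le\frac{\kappa^2}{|\Lambda|}\sum_{k,l}\mathcal D_{kl}(f),\qquad
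\Ent_{\mu_r}(f^2)\le\frac{\kappa^2|\Lambda|}{2r(|\Lambda|-r)}\sum_{k,l}\mathcal D_{kl}(f).
\]
\end{itemize}
\end{lemma}

A uniform Poincar\'e inequality of this kind is due to Caputo \cite{Ca}. A logarithmic Sobolev inequality with an additional factor $\log|\Lambda|$ is contained in \cite{BBD}. We need it without that factor.

To describe the limit of the collective variables, let $\varrho=uv=\Delta/(2E)$ on $[0,1]$. Let $\mathfrak k$ be the real Hilbert space $L^2(\varrho^2\dd x)$ modulo constants, so that $\|g\|_{\mathfrak k}^2=\min_{c}\int\varrho^2(g-c)^2$. Let $X(g)$ be the centred Gaussian process with covariance $\la g,g'\ra_{\mathfrak k}$. We denote by $\mathcal G$ the real piecewise continuous functions on $[0,1]$.

\begin{lemma}\label{lem:CLT}
\begin{itemize}
\item[(i)] The variables $X_N(g)$, $g\in\mathcal G$, converge jointly to $X(g)$, in law and with all moments. This remains true if the values $g(k/N)$ are changed by a uniform $o(1)$.
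\item[(ii)] Fix $L\ge2$, let $\mathbf 1_b$ be the indicator function of $(\frac{b-1}L,\frac bL]$, and let $Y_N=(X_N(\mathbf 1_b))_{b=1}^{L-1}$. Then $N^{(L-1)/2}\mu(Y_N=y)$ converges to the nondegenerate Gaussian density of $(X(\mathbf 1_b))_{b=1}^{L-1}$, uniformly for lattice points $y$ in bounded sets.
\end{itemize}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:prob}.

\subsection{Bounds for the island Hamiltonian}

Let $E_{\rm BCS}=-2\sum_kE_kv_k^4$. We first write $H$ relative to the projected BCS state.

\begin{lemma}\label{lem:gsr}
On paired states with $n$ pairs,
\begin{equation}\label{eq:gsr}
\Xi^{-1}H\,\Xi=\mathcal L+\frac{GN}{\Delta^2}\big(X_N(E)^2-X_N(\xi)^2\big)+E_{\rm BCS}-Gn ,
\end{equation}
where $E=(E_k)$, $\xi=(\xi_k)$ and
\[
\mathcal Lf(A)=G\sum_{k\in A,\,l\notin A}\frac{w_l}{w_k}\big(f(A)-f(A-k+l)\big).
\]
\end{lemma}

\begin{proof}
We have $(H\Psi)(A)=(2\sum_{k\in A}\xi_k-Gn)\Psi(A)-G\sum_{k\in A,l\notin A}\Psi(A-k+l)$. Hence $\Xi^{-1}H\Xi-\mathcal L$ is multiplication by
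\[
2\sum_{k\in A}\xi_k-Gn-G\Big(\sum_{k\in A}w_k^{-1}\Big)\Big(\sum_{l\notin A}w_l\Big).
\]
By \eqref{eq:w}, the last two sums are $\frac\Delta G+\frac{\sqrt N}\Delta X_N(E+\xi)$ and $\frac\Delta G-\frac{\sqrt N}\Delta X_N(E-\xi)$. The terms linear in $X_N$ cancel, and $2\sum_k\xi_kv_k^2-\Delta^2/G=E_{\rm BCS}$.
\end{proof}

The next lemma holds on the whole Fock space of the island.

\begin{lemma}\label{lem:sos}
We have $\mathcal E_N=E_{\rm BCS}+O(1)$ and $\mathcal N\le C(K+C)$ for some $C>0$. Moreover $[H,S]=O(1)$, and for unit vectors $\Phi,\Psi$,
\begin{align}
\|(1-S^*S)\Psi\|^2&\lesssim N^{-1}\la\Psi,(\mathcal N+1)\Psi\ra,\label{eq:unitary}\\
|\la\Phi,[H,S]\Psi\ra|&\lesssim N^{-1/2}\big(\|\mathcal N^{1/2}\Phi\|+\|\mathcal N^{1/2}\Psi\|\big)+N^{-1}\|(1+|\nu|)\Psi\|.\label{eq:slow}
\end{align}
\end{lemma}

\begin{proof}
Omitting the index $k$, we have
\begin{align*}
\gamma_\sigma^*\gamma_\sigma&=u^2n_\sigma+v^2S^*(1-n_{-\sigma})S-uv(b^*S+S^*b),\\
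\tilde\gamma_\sigma^*\tilde\gamma_\sigma&=u^2S^*n_\sigma S+v^2(1-n_{-\sigma})-uv(b^*S+S^*b)+O(1/N).
\end{align*}
Therefore
\[
E\sum_\sigma\big(u^2\gamma_\sigma^*\gamma_\sigma+v^2\tilde\gamma_\sigma^*\tilde\gamma_\sigma\big)
=\xi(n_\up+n_\dn)+2Ev^4+\frac{\Delta^2}{2E}S^*S-\Delta(b^*S+S^*b)+O(1/N).
\]
We sum over $k$. By the gap equation, the terms containing $S$ add up to $GB^*B-2GB^*B$. Thus
\begin{equation}\label{eq:sos}
H=E_{\rm BCS}+\sum_{k,\sigma}E_k\big(u_k^2\gamma_{k\sigma}^*\gamma_{k\sigma}+v_k^2\tilde\gamma_{k\sigma}^*\tilde\gamma_{k\sigma}\big)+O(1).
\end{equation}
Lemmas~\ref{lem:gsr} and~\ref{lem:CLT}(i) give $\mathcal E_N\le\la\Xi,H\Xi\ra=E_{\rm BCS}+O(1)$. Together with \eqref{eq:sos}, this proves the first two claims.

Next,
\begin{align*}
\gamma_{k\up}-S\tilde\gamma_{k\up}&=u_kc_{k\up}(1-S^*S)+O(1/N),\\
S^*\gamma_{k\dn}-\tilde\gamma_{k\dn}&=-v_kc_{k\up}^*(1-S^*S)+O(1/N).
\end{align*}
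Use $\|\Phi\|^2=\|c_{k\up}\Phi\|^2+\|c_{k\up}^*\Phi\|^2$ with $\Phi=(1-S^*S)\Psi$, and average over $k$. This gives \eqref{eq:unitary}.

Finally, $[B,B^*]=N-2n-\nu$ and $N-\sum_k\xi_k/E_k=2\sum_kv_k^2$ imply
\[
[H,S]=-\frac{2G}\Delta\sum_k\xi_k(b_k-u_kv_kS)+G\Big(2\sum_kv_k^2-2n-\nu\Big)S ,
\]
which is $O(1)$. To obtain \eqref{eq:slow}, insert
\[
b_k-u_kv_kS=u_kc_{k\dn}\gamma_{k\up}-v_k\tilde\gamma_{k\dn}^*c_{k\dn}+O(1/N)
\]
and use the Cauchy--Schwarz inequality and \eqref{eq:gapeq}.
\end{proof}

\section{The limiting quasiparticle operators}\label{sec:limit}

We return to $I$ islands, without the constraint on the total charge. Let $K_i$ and $S_i$ be the operators of Section~\ref{sec:aux} for island $i$, and let $K=\sum_iK_i=\sum_iH_i-\mathcal E_N$.

We need a limit space that contains the limit of every sequence of low-energy states, so that no eigenvalue is lost. An ultraproduct has this property. Fix a free ultrafilter on the set of values of $N$, and write $\Lim$ for limits along it. A value of $\Lim$ that is the same for all ultrafilters is an ordinary limit.

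Let $\widehat{\mathscr H}$ be the Hilbert space of bounded sequences $(\Psi_N)$ of many-electron vectors, with inner product $\Lim\la\Phi_N,\Psi_N\ra$, modulo null sequences. Bounded sequences of operators act on $\widehat{\mathscr H}$, and this action respects sums, products and adjoints.

The operators $Z=(K_1,\dots,K_I,\nu_1,\dots,\nu_I)$ commute, and $K_i\ge-C$ by Lemma~\ref{lem:sos}. Let $\mathscr D\subset\widehat{\mathscr H}$ consist of the sequences whose spectral support with respect to $Z$ lies in a compact set independent of $N$. Let $\mathscr K$ be the closure of $\mathscr D$. By Chebyshev's inequality, $\mathscr K$ contains every bounded sequence on which $K$ and $|\nu|$ have bounded expectations.

The sequences $F(Z)$, with $F$ continuous and vanishing at infinity, act as zero on $\mathscr K^\perp$ and form a nondegenerate representation on $\mathscr K$. They therefore define commuting self-adjoint operators on $\mathscr K$, again denoted by $K_i$ and $\nu_i$. For every bounded continuous $F$, the sequence $F(Z)$ acts on $\mathscr K$ as the same function of these operators. In particular, lower bounds for $K_i$ on subspaces that reduce $Z$ pass to the limit.

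For a bounded sequence $f=(f^N)$ with $f^N\in\mathbb C^N$, put
\[
c_{i\sigma}(f)=\sum_k\overline{f^N_k}\,c_{ik\sigma},\qquad\gamma_{i\sigma}(f)=\sum_k\overline{f^N_k}\,\gamma_{ik\sigma}.
\]
Products such as $E_if$ are taken componentwise. A function $f\in L^2([0,1])$ is identified with the sequence of its projections onto step functions. In the limit, this identification is compatible with multiplication by $E_i,u_i,v_i$.

\begin{lemma}\label{lem:algebra}
The operators $S_i$, $c_{i\sigma}(f)$, $\gamma_{i\sigma}(f)$ and their adjoints leave $\mathscr K$ invariant. On $\mathscr K$ the following holds.
\begin{itemize}
\item[(i)] The $S_i$ are unitary. They commute with each other, with all $K_{i'}$, and with all $c_{i'\sigma}(f)$ and their adjoints. The operators $S_i$ and $\gamma_{i\sigma}(f)$ lower $\nu_i$ by two and by one, respectively.
\item[(ii)] The $\gamma_{i\sigma}(f)$ satisfy the CAR, and $c_{i\sigma}(f)=\gamma_{i\sigma}(u_if)+\sigma\gamma_{i,-\sigma}(v_i\bar f)^*S_i$.
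\item[(iii)] We have $e^{\ii tK}\gamma_{i\sigma}(f)e^{-\ii tK}=\gamma_{i\sigma}(e^{\ii tE_i}f)$. Moreover, $\gamma_{i\sigma}(f)$ maps $\ran\mathbf 1(K\le\lambda)$ into $\ran\mathbf 1(K\le\lambda-\Delta_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
Each of these operators changes $\nu$ by a fixed amount. By \eqref{eq:eom} and Lemma~\ref{lem:sos}, each has a uniformly bounded commutator with $K$. Hence each maps $\mathscr D$ into $\mathscr K$, which proves invariance.

The expectation of $\mathcal N$ is bounded along every sequence in $\mathscr D$. So $S_i^*S_i=1$ on $\mathscr K$ by \eqref{eq:unitary}, and the commutators of size $O(1/N)$ disappear. By \eqref{eq:slow}, $\la e^{-\ii tK_i}\Phi,S_ie^{-\ii tK_i}\Psi\ra$ has zero derivative for $\Phi,\Psi\in\mathscr D$. This proves (i). Since $S_i$ now behaves as a complex number of modulus one, (ii) is the usual Bogoliubov transformation.

From \eqref{eq:eom}, part (i), and the identities $u\xi+v\Delta=Eu$ and $u\Delta-v\xi=Ev$, we obtain $[K,\gamma_{i\sigma}(f)]=-\gamma_{i\sigma}(E_if)$ as forms on $\mathscr D$. Integration gives the first formula in (iii). If $\Psi\in\ran\mathbf 1(K\le\lambda)$, then
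\[
e^{\ii tK}\gamma_{i\sigma}(f)\Psi=\gamma_{i\sigma}(e^{\ii tE_i}f)e^{\ii tK}\Psi
\]
contains only frequencies at most $\lambda-\Delta_i$, because $\gamma_{i\sigma}$ is antilinear. This is the second claim.
\end{proof}

As a first consequence we bound the cost of unpaired electrons.

\begin{lemma}\label{lem:blocked}
Consider one island. Let $e_N(\nu,s)$ be the lowest eigenvalue of $K$ on the states with excess charge $\nu$ and at least $s$ singly occupied levels. For fixed $\nu\in\mathbb Z$ and $s\ge0$,
\[
\liminf_{N\to\infty}e_N(\nu,s)\ge s\Delta .
\]
\end{lemma}

\begin{proof}
Let $e>-\infty$ be the bottom of the spectrum of $K$ on $\mathscr K$. Suppose that $\lambda=\Lim e_N(\nu,s)$ is finite. All operators $n_{k\up}-n_{k\dn}$ commute with $K$. We can therefore choose normalized eigenvectors $\Psi_N$ in which certain levels $k_1,\dots,k_s$ are singly occupied with definite spins $\sigma_1,\dots,\sigma_s$. The levels may depend on $N$, and the spins are constant along the ultrafilter.

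Then $\gamma_{k_\alpha\sigma_\alpha}^*\Psi_N=0$ for each $\alpha$. By the CAR, $\gamma_{k_1\sigma_1}\cdots\gamma_{k_s\sigma_s}\Psi_N$ defines a unit vector in $\mathscr K$. Lemma~\ref{lem:algebra}(iii) now gives
\begin{equation}\label{eq:lower}
\Lim e_N(\nu,s)\ge e+s\Delta .
\end{equation}

It remains to show that $e\ge0$. By \eqref{eq:lower} with $s=1$, we have $K\ge e+\Delta$ on the orthogonal complement of the paired vectors in $\mathscr K$. On paired vectors with $\nu=0$ we have $K\ge0$, by the definition of $\mathcal E_N$. The unitary $S$ commutes with $K$ and with the projection onto paired vectors, so $K\ge0$ on all paired vectors. Hence $e\ge\min(0,e+\Delta)$, that is, $e\ge0$.
\end{proof}

\section{The spectral gap of an isolated island}\label{sec:gap}

The aim of this section is the following statement about one island.

\begin{proposition}\label{prop:gap}
On the orthogonal complement of $\Omega_{N,0}$ in the sector $\nu=0$, we have $K\ge2\Delta-o(1)$.
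\end{proposition}

A state with $\nu=0$ that is orthogonal to the paired states has at least two singly occupied levels. Such states are covered by Lemma~\ref{lem:blocked}, so we only have to treat paired states.

Throughout this section, $\Phi_N=f_N\Xi$ is a real normalized paired eigenvector with $\nu=0$, and its eigenvalue $\zeta_N\ge0$ with respect to $K$ satisfies
\begin{equation}\label{eq:subgap}
\zeta:=\Lim\zeta_N<2\Delta .
\end{equation}
Estimates are claimed for all $N$ in some set of the ultrafilter. Constants may depend on $2\Delta-\zeta$.

\subsection{Reduction to collective variables}

Below the threshold $2\Delta$, the eigenvector is almost invariant under the exchange of two levels of similar energy.

\begin{lemma}\label{lem:exchange}
There are numbers $\delta_k\ge0$ with $\sum_k\delta_k^2\lesssim1$ such that, for $k\ne l$,
\[
\mathcal D_{kl}(f_N)\lesssim|\xi_k-\xi_l|^2(\delta_k^2+\delta_l^2).
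\]
In particular, $N^{-1}\sum_{k,l}\mathcal D_{kl}(f_N)\lesssim1$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_N$ and $\delta_k^2=N^{-2}+\sum_\sigma(\|\gamma_{k\sigma}\Phi\|^2+\|\tilde\gamma_{k\sigma}\Phi\|^2)$. The sum of these numbers is bounded by Lemma~\ref{lem:sos}. Consider the pair-breaking operator
\[
Q=w_lc_{l\dn}^*c_{k\up}+w_kc_{k\dn}^*c_{l\up}.
\]
Summing over sets $A'$ of size $n-1$ that contain neither $k$ nor $l$, we find
\[
\|Q\Phi\|^2=\sum_{A'}\big|w_l\Phi(A'+k)-w_k\Phi(A'+l)\big|^2=w_l^2\,\mathcal D_{kl}(f_N).
\]
In $Q\Phi$ the levels $k$ and $l$ are singly occupied, and $(K-\zeta_N)Q\Phi=[H,Q]\Phi$. Lemma~\ref{lem:blocked} and \eqref{eq:subgap} thus give $\|Q\Phi\|\lesssim\|[H,Q]\Phi\|$. By \eqref{eq:eom},
\begin{equation}\label{eq:HQ}
[H,Q]=(\xi_l-\xi_k)\big(w_lc_{l\dn}^*c_{k\up}-w_kc_{k\dn}^*c_{l\up}\big)
+\Delta(w_l-w_k)\big(S^*c_{l\up}c_{k\up}+c_{l\dn}^*c_{k\dn}^*S\big).
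\end{equation}

Let $\approx$ denote equality up to a vector of norm $O(\delta_k+\delta_l)$. The definitions of $\gamma$ and $\tilde\gamma$ give $c_{k\up}\Phi\approx w_kc_{k\dn}^*S\Phi$ and $c_{k\up}S^*\Phi\approx w_kc_{k\dn}^*\Phi$, and likewise for $l$. With $\Theta=c_{l\dn}^*c_{k\dn}^*S\Phi$, it follows that
\[
c_{l\dn}^*c_{k\up}\Phi\approx w_k\Theta,\qquad
c_{k\dn}^*c_{l\up}\Phi\approx-w_l\Theta,\qquad
S^*c_{l\up}c_{k\up}\Phi\approx w_kc_{l\up}c_{k\dn}^*\Phi\approx w_kw_l\Theta .
\]
When we insert this into \eqref{eq:HQ}, the coefficient of $\Theta$ is
\[
2(\xi_l-\xi_k)w_kw_l+\Delta(w_l-w_k)(1+w_kw_l).
\]
It vanishes because $2\xi_k=\Delta(w_k^{-1}-w_k)$. Since $|w_l-w_k|\lesssim|\xi_l-\xi_k|$, we conclude that $\|[H,Q]\Phi\|\lesssim|\xi_k-\xi_l|(\delta_k+\delta_l)$.
\end{proof}

Let $\mathscr P$ be the space of polynomials in the variables $X(g)$, $g\in\mathcal G$. It is dense in the $L^2$ space $\mathscr G$ of the Gaussian process $X$. By Lemma~\ref{lem:CLT}(i), the map $p(X)\mapsto(p(X_N))_N$ extends to an isometry $\jmath$ from $\mathscr G$ into the ultraproduct of the spaces $L^2(\mu)$.

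\begin{lemma}\label{lem:compact}
The sequence $(f_N)$ belongs to the range of $\jmath$.
\end{lemma}

\begin{proof}
Fix $L\ge2$, and let $\Lambda_b=\{k:\mathbf 1_b(k/N)=1\}$ and $Y_N$ be as in Lemma~\ref{lem:CLT}(ii). The vector $Y_N$ determines the numbers $|A\cap\Lambda_b|$ for $1\le b\le L$. Conditionally on $Y_N$, the measure $\mu$ is a product over $b$ of measures as in Lemma~\ref{lem:BL}, with $z_k=w_k^2$. Put $F_N(y)=\mu[f_N\,|\,Y_N=y]$.

\emph{Dependence on $Y_N$.} Tensorization of the variance and Lemmas~\ref{lem:BL}(ii) and~\ref{lem:exchange} give
\begin{equation}\label{eq:bins}
\|f_N-F_N(Y_N)\|_{L^2(\mu)}^2\lesssim\sum_b\frac1{|\Lambda_b|}\sum_{k,l\in\Lambda_b}\mathcal D_{kl}(f_N)
\lesssim\max_b\max_{k,l\in\Lambda_b}|\xi_k-\xi_l|^2,
\end{equation}
with constants independent of $L$. The right side tends to zero if $N\to\infty$ and then $L\to\infty$.

\emph{Local compactness.} The vector $Y_N$ takes values in a translate of $N^{-1/2}\mathbb Z^{L-1}$. Passing from $y$ to $y+N^{-1/2}\mathbf e_b$ moves one pair from $\Lambda_L$ to $\Lambda_b$. For $|y|\le R$ and large $N$, each $\Lambda_b$ contains at least $cN/L$ occupied and at least $cN/L$ empty levels. By Lemma~\ref{lem:BL}(i), the two conditional measures can therefore be coupled by a single move $A\to A-k+l$, in which each $(k,l)$ has conditional probability at most $C_LN^{-2}$. Hence
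\[
\sum_{|y|\le R}\mu(Y_N=y)\,N\big|F_N(y+N^{-1/2}\mathbf e_b)-F_N(y)\big|^2\le\frac{C_L}N\sum_{k,l}\mathcal D_{kl}(f_N)\le C_L' .
\]
Extend $F_N$ to $\mathbb R^{L-1}$ as a function that is constant on lattice cubes. By Lemma~\ref{lem:CLT}(ii), $F_N$ and its difference quotients are bounded in $L^2$ on every ball. By the Kolmogorov--Riesz theorem, $F_N$ converges in $L^2_{\rm loc}$ along the ultrafilter. Its limit $F$ is square integrable for the limiting Gaussian law.

\emph{Tails.} Since $n/N$ stays away from $0$ and $1$, Lemmas~\ref{lem:BL}(ii) and~\ref{lem:exchange} give $\Ent_\mu(f_N^2)\lesssim1$. So the functions $f_N^2$ are uniformly integrable, and
\[
\mu\big[F_N(Y_N)^2\,\mathbf 1_{|Y_N|>R}\big]\le\mu\big[f_N^2\,\mathbf 1_{|Y_N|>R}\big]\to0
\]
as $R\to\infty$, uniformly in $N$. Consequently, for every polynomial $p$, $\Lim\|F_N(Y_N)-p(Y_N)\|_{L^2(\mu)}$ equals the Gaussian $L^2$ norm of $F-p$. This can be made arbitrarily small, so $(F_N(Y_N))_N\in\ran\jmath$. The range of $\jmath$ is closed, and \eqref{eq:bins} completes the proof.
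\end{proof}

\subsection{The fluctuation Hamiltonian}

The gap equation reads $g_0\int\varrho=\Delta$ in the limit. Let $\pi$ be the probability measure $\Delta^{-1}g_0\varrho\,\dd x$, and let $z_0=\Delta^2/g_0$. If we represent $g\in\mathfrak k$ by the function with $\int\varrho^2g=0$, then for any representative of $g'$,
\begin{equation}\label{eq:kprod}
\la g',g\ra_{\mathfrak k}=z_0\,\pi\Big(\frac{g'g}{2E}\Big).
\end{equation}
Define bounded operators on $\mathfrak k$ by
\[
\mathsf Ag=2E\,(g-\pi(g)),\qquad\mathsf W=z_0^{-1}\big(|E\ra\la E|-|\xi\ra\la\xi|\big).
\]
Then $\la g',\mathsf Ag\ra_{\mathfrak k}=z_0\Cov_\pi(g',g)$. Since $\varrho\le\frac12$, we have $\la g,\mathsf Ag\ra_{\mathfrak k}=\Delta\int\varrho\,(g-\pi(g))^2\ge2\Delta\|g\|_{\mathfrak k}^2$.

We identify $\mathscr G$ with the bosonic Fock space over $\mathfrak k$, and define
\[
\mathbb H=\dd\Gamma(\mathsf A)+z_0^{-1}\big(X(E)^2-X(\xi)^2\big).
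\]
This operator is essentially self-adjoint on $\mathscr P$, which consists of analytic vectors.

\begin{lemma}\label{lem:RPA}
The bottom of the spectrum of $\mathbb H$ is a simple eigenvalue. Its distance from the rest of the spectrum is at least $2\Delta$.
\end{lemma}

\begin{proof}
Let $\mathsf B=\mathsf A+4\mathsf W$. We use the following case of Bogoliubov diagonalization \cite{NNS,De}. If $\mathsf A$ and $\mathsf B$ are bounded real operators with positive lower bounds, and $\mathsf W$ has finite rank, then $\mathbb H$ is unitarily equivalent to a constant plus $\dd\Gamma\big((\mathsf A^{1/2}\mathsf B\mathsf A^{1/2})^{1/2}\big)$. It is therefore enough to show that $\mathsf B\ge4\Delta^2\mathsf A^{-1}$.

For $\int\varrho^2g=0$, formula \eqref{eq:kprod} gives $4\la g,\mathsf Wg\ra_{\mathfrak k}=z_0\big(\pi(g)^2-\pi(g\xi/E)^2\big)$. By Jensen's inequality,
\[
\la g,\mathsf Bg\ra_{\mathfrak k}=z_0\big(\pi(g^2)-\pi(g\xi/E)^2\big)\ge z_0\Delta^2\,\pi(g^2/E^2).
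\]
Using \eqref{eq:kprod} with the representative $g'-\pi(g')$, we obtain
\[
4\Delta^2\la g',g\ra_{\mathfrak k}^2\le z_0\Var_\pi(g')\cdot z_0\Delta^2\pi(g^2/E^2)\le\la g',\mathsf Ag'\ra_{\mathfrak k}\la g,\mathsf Bg\ra_{\mathfrak k}.
\]
The choice $g'=\mathsf A^{-1}g$ proves the claim.
\end{proof}

By Lemma~\ref{lem:sos}, the number $\epsilon_*=\Lim(\mathcal E_N-E_{\rm BCS}+Gn)$ is finite.

\begin{lemma}\label{lem:gen}
For $p\in\mathscr P$, the sequence $\Xi^{-1}K\,\Xi\,p(X_N)$ represents $\jmath\big((\mathbb H-\epsilon_*)p\big)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:gsr} and~\ref{lem:CLT}(i), we only need to treat $\mathcal L$. All errors below are in $L^s(\mu)$ for every $s<\infty$. Let $p$ be a polynomial in $X(g^1),\dots,X(g^d)$. A move $k\to l$ changes $X_N(g)$ by $N^{-1/2}(g_l-g_k)$, and the total jump rate is $O(N)$. Taylor's formula gives
\[
\mathcal Lp=\sum_\alpha\partial_\alpha p\;\mathcal LX_N(g^\alpha)-\sum_{\alpha,\alpha'}\partial_\alpha\partial_{\alpha'}p\;\Gamma_N(g^\alpha,g^{\alpha'})+O(N^{-1/2}),
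\]
where
\[
\Gamma_N(g,g')=\frac G{2N}\sum_{k\in A,\,l\notin A}\frac{w_l}{w_k}(g_l-g_k)(g_l'-g_k').
\]
For any $g$,
\[
\sum_{k\in A}\frac{g_k}{w_k}=\sum_ku_kv_kg_k+\sqrt NX_N(g/w),\qquad
\sum_{l\notin A}w_lg_l=\sum_ku_kv_kg_k-\sqrt NX_N(wg).
\]
The leading terms show that
\[
\Gamma_N(g,g')\to\frac{g_0}2\iint\varrho(x)\varrho(y)\big(g(x)-g(y)\big)\big(g'(x)-g'(y)\big)\,\dd x\,\dd y=\la g',\mathsf Ag\ra_{\mathfrak k}.
\]
In the drift the leading terms cancel. With $w+w^{-1}=2E/\Delta$, the next terms give
\begin{align*}
\mathcal LX_N(g)&=\frac G{\sqrt N}\Big(\sum_{k\in A}\frac{g_k}{w_k}\sum_{l\notin A}w_l-\sum_{k\in A}\frac1{w_k}\sum_{l\notin A}w_lg_l\Big)\\
&=X_N(2Eg)-\pi(g)X_N(2E)+o(1)=X_N(\mathsf Ag)+o(1).
\end{align*}
These are the coefficients of the Ornstein--Uhlenbeck operator $\dd\Gamma(\mathsf A)$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
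If the proposition fails, there is an ultrafilter along which the second paired eigenvalue satisfies \eqref{eq:subgap}. The first paired eigenvalue is zero. By Lemma~\ref{lem:compact}, the two corresponding eigenvectors define orthonormal vectors $f^{(0)},f^{(1)}\in\mathscr G$.

Test the eigenvalue equations against $p(X_N)\Xi$ and use Lemma~\ref{lem:gen}. Since $\mathscr P$ is a core for $\mathbb H$, this gives
\[
\mathbb Hf^{(0)}=\epsilon_*f^{(0)},\qquad\mathbb Hf^{(1)}=(\epsilon_*+\zeta)f^{(1)} .
\]
Lemma~\ref{lem:gen} also gives $\mathbb H\ge\epsilon_*$, because $K\ge0$ on paired states with $\nu=0$. Thus $\mathbb H$ has two orthonormal eigenvectors at distance less than $2\Delta$ from the bottom of its spectrum. This contradicts Lemma~\ref{lem:RPA}.
\end{proof}

\section{Proof of convergence to the Ambegaokar--Eckern--Sch\"on model}\label{sec:AES}

We work on the space $\mathscr K$ for $I$ islands, and from now on we use only test functions $f\in L^2([0,1])$.

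Write $\tau=\sum_\alpha t_\alpha|\phi_\alpha\ra\la\phi_\alpha|$ with orthonormal $\phi_\alpha$ and $\sum_\alpha|t_\alpha|<\infty$. Then
\[
T_N=\sum_{\alpha,\sigma}t_\alpha\,c_\sigma(\phi_\alpha)^*c_\sigma(\phi_\alpha),\qquad c_\sigma(\phi)=\sum_ic_{i\sigma}(\phi_i).
\]
This series converges in norm, uniformly in $N$. So $T_N$ and $[K,T_N]$ are $O(1)$, and $T_N$ defines a bounded operator $T$ that leaves $\mathscr K$ invariant. Let $H_\infty$ be the operator $K+\mathcal C(\nu)+T$ on the subspace $\sum_i\nu_i=0$ of $\mathscr K$.

\subsection{Decomposition of the limit Hamiltonian}

For $p\in\{0,1\}^I$, let $\mathscr H^p\subset L^2(\mathbb T^I;\mathcal F)$ be defined by \eqref{eq:parity} with an additional sign $(-1)^{p_i}$. Let $H^p$ be the operator \eqref{eq:HAES} on the functions in $\mathscr H^p$ that are invariant under common shifts. Thus $H^0=H_\AES$. Let
\[
\mathscr V=\bigcap_{i,\sigma,f}\ker\gamma_{i\sigma}(f)\subset\mathscr K,\qquad\mathscr V_p=\{\Phi\in\mathscr V:\nu\Phi=p\Phi\}.
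\]
We denote by $\Omega\in\mathscr K$ the vector $(\Omega_{N,0})_N$, and put $\Delta_*=\min_i\Delta_i$.

\begin{lemma}\label{lem:decomp}
The operator $H_\infty$ is unitarily equivalent to
\begin{equation}\label{eq:decomp}
\bigoplus_p\big(H^p\otimes1+1\otimes K|_{\mathscr V_p}\big).
\end{equation}
We have $\Omega\in\mathscr V_0$ and $K\Omega=0$. Moreover,
\begin{equation}\label{eq:hidden}
K\ge2\Delta_*\ \text{ on }\mathscr V_0\ominus\mathbb C\Omega,\qquad K\ge\sum_ip_i\Delta_i\ \text{ on }\mathscr V_p .
\end{equation}
The equivalence does not depend on $q$, and it maps $(\mathcal I_N\psi)_N$ to $\mathcal I\psi\otimes\Omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:blocked}, $K_i\ge0$ on $\mathscr K$, and $K_i\ge\Delta_i$ where $\nu_i$ is odd. Together with Proposition~\ref{prop:gap}, this gives \eqref{eq:hidden}. Clearly $K\Omega=0$, so $\Omega\in\mathscr V_0$ by Lemma~\ref{lem:algebra}(iii).

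By Lemma~\ref{lem:algebra}, $\mathscr V$ reduces $K$, $\nu$ and all $S_i$. Consider the orthogonal complement of the vectors obtained from $\mathscr V$ by applying any number of creation operators $\gamma_{i\sigma}(f)^*$. It is invariant under $e^{\ii tK}$ and under all $\gamma_{i\sigma}(f)$. If it were nonzero, it would contain a nonzero vector of bounded energy. Each annihilation operator lowers the energy by at least $\Delta_*$. Applying such operators as long as the result is nonzero, we would reach a nonzero vector in $\mathscr V$ that is orthogonal to $\mathscr V$. Hence the complement is trivial.

Also, $\mathscr V$ is the orthogonal sum of the spaces $S^{-m}\mathscr V_p$, where $m\in\mathbb Z^I$ and $S^{-m}=\prod_iS_i^{-m_i}$. By the CAR,
\[
\Big(\prod_\alpha\gamma_{i_\alpha\sigma_\alpha}(f_\alpha)^*\Big)S^{-m}\Phi\ \longmapsto\
\Big(\prod_\alpha e^{\ii\theta_{i_\alpha}}a_{i_\alpha\sigma_\alpha}(f_\alpha)^*\Big)e^{\ii(2m+p)\cdot\theta}\,\Omega_{\mathcal F}\otimes\Phi,\qquad\Phi\in\mathscr V_p,
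\]
defines a unitary from $\mathscr K$ onto $\bigoplus_p\mathscr H^p\otimes\mathscr V_p$. By Lemma~\ref{lem:algebra}, it transforms
\[
S_i\to e^{-2\ii\theta_i},\qquad c_{i\sigma}\to e^{-\ii\theta_i}d_{i\sigma},\qquad\nu\to-\ii\nabla_\theta,\qquad K\to\dd\Gamma(E)\otimes1+1\otimes K|_{\mathscr V_p}.
\]
This proves \eqref{eq:decomp}.

Finally, the kernel of $K$ in the sector $\nu=2m$ is spanned by $S^{-m}\Omega$. This vector is paired, so the $K$-eigenvalue of $\Omega_{N,m}$ tends to zero. Therefore $(\Omega_{N,m})_N$ is a multiple of $S^{-m}\Omega$. Both are unit vectors, and both have representatives with nonnegative coefficients in the pair occupation basis. Hence they are equal, which proves the last claim.
\end{proof}

The next lemma places all additional summands of \eqref{eq:decomp} above the min--max values of $H_\AES$.

\begin{lemma}\label{lem:HVZ}
If $p$ and $p'$ differ exactly in the $i$-th entry, then $\lambda_j(H^p)\le\lambda_0(H^{p'})+\Delta_i$ for all $j$.
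\end{lemma}

\begin{proof}
Choose normalized $f_s\in L^2([0,1])$ whose supports shrink to a zero of $\xi_i$ as $s\to\infty$. Then $f_s\rightharpoonup0$ and $(E_i-\Delta_i)f_s\to0$. Since $\tau$ is compact, $[T(\theta),a_{i\up}(f_s)^*]\to0$ in norm, uniformly in $\theta$.

Let $\Psi$ be a unit vector in the domain of $H^{p'}$. The vectors $a_{i\up}(f_s)^*\Psi$ lie in the domain of $H^p$. They tend weakly to zero, their norms tend to one, and their energies tend to $\la\Psi,H^{p'}\Psi\ra+\Delta_i$. So the essential spectrum of $H^p$ starts at or below this number.
\end{proof}

\subsection{Eigenvalues and transition amplitudes}

\begin{proof}[Proof of Theorem~\ref{thm:AES}]
(i) Iterating Lemma~\ref{lem:HVZ} gives
\[
\lambda_j(H^0)\le\lambda_0(H^0)+2\Delta_*,\qquad\lambda_j(H^0)\le\lambda_0(H^p)+\sum_ip_i\Delta_i\quad(p\ne0).
\]
By Lemma~\ref{lem:decomp}, it follows that $\lambda_j(H_\infty)=\lambda_j(H_\AES)$.

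We now compare with finite $N$, in the sector of total charge zero. For a large constant $C$, let $R_N=(H_N-\mathcal E_N+C)^{-1}$. The operator $(K+\mathcal C(\nu)+C)^{-1}$ is a continuous function of $Z$ that vanishes at infinity. By the Neumann series in $T_N$, the sequence $(R_N)$ acts as $(H_\infty+C)^{-1}$ on $\mathscr K$ and as zero on $\mathscr K^\perp$.

The max--min values of this operator are the limits of those of $R_N$. Indeed, the top $j+1$ eigenvectors of $R_N$ define an orthonormal family in $\widehat{\mathscr H}$. Conversely, any orthonormal family of $j+1$ vectors in $\widehat{\mathscr H}$ has representatives whose Gram matrices tend to the identity, and these serve as trial vectors for $R_N$. Hence
\[
\Lim\big(\lambda_j(H_N)-\mathcal E_N\big)=\lambda_j(H_\infty)=\lambda_j(H_\AES).
\]
The ultrafilter was arbitrary, so (i) follows.

(ii) By density we may assume that $\psi$ has finite support. The propagator without tunnelling is $\exp(-\ii tK-\ii\int_0^t\mathcal C(\nu)\,\dd s)$, a bounded continuous function of $Z$. The Dyson series in $T_N$ converges uniformly in $N$. Applied to $\mathcal I_N\psi$, each integrand is Lipschitz in the time variables, uniformly in $N$. This is because $[K,T_N]=O(1)$ and $T_N$ changes each $\nu_i$ by at most one. So the time integrals commute with $\Lim$, and $(\mathbb U_N(t)\mathcal I_N\psi)_N$ is the evolution of $(\mathcal I_N\psi)_N$ under $H_\infty(t)$. By Lemma~\ref{lem:decomp} it corresponds to $\mathbb U_\AES(t)\mathcal I\psi\otimes\Omega$. This proves (ii).
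\end{proof}

\section{Proof of the adiabatic approximations}\label{sec:BO}

By Theorem~\ref{thm:AES}, it remains to analyse $H_\AES$. We use the Born--Oppenheimer projection method \cite{CDS,Te}, with $\theta$ as the slow variable. In this section $\mathcal C$ stands for $\mathcal C(-\ii\nabla_\theta)$.

\subsection{Elimination of the quasiparticles}

Suppose that, for every $\theta$, the bottom $e(\theta)$ of the spectrum of $h(\theta)$ is a simple eigenvalue, at distance at least $\delta>0$ from the rest of the spectrum. The eigenprojection $P(\theta)$ is then smooth. Its derivatives are bounded in terms of $\delta$ and the trace norm $\|\tau\|_1$. The operator $h(\theta)$ is invariant under common shifts, and $h(\theta+\pi\mathbf e_i)=\Pi_ih(\theta)\Pi_i$. Hence $P$ acts on $\mathscr H_\AES$. Let $e_*=\min e$.

\begin{lemma}\label{lem:BO}
Let $H=\ve^2\mathcal C+h$, and let $H_P$ be its compression to $\ran P$. There are $C,\ve_0>0$, depending only on $\delta$, $\mathcal C$ and an upper bound for $\|\tau\|_1$, such that
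\[
0\le\lambda_j(H_P)-\lambda_j(H)\le C\ve^2\big(\lambda_j(H_P)-e_*+\ve^2\big)
\]
whenever $\ve\le\ve_0$ and $\lambda_j(H_P)-e_*\le\delta/2$.
\end{lemma}

\begin{proof}
The first inequality is the min--max principle. With $P^\perp=1-P$ we have $P^\perp HP=\ve^2P^\perp[\mathcal C,P]P$. The commutator is a first order differential operator with bounded coefficients. Therefore
\[
2|\la P^\perp\Psi,HP\Psi\ra|\le\frac\delta2\|P^\perp\Psi\|^2+C\ve^4\la P\Psi,(\mathcal C+1)P\Psi\ra .
\]
We also have $\ve^2P\mathcal CP\le P(H-e_*)P$ and $P^\perp(H-e_*)P^\perp\ge\delta P^\perp$. Thus
\[
H-e_*\ge(1-C\ve^2)P(H-e_*)P-C\ve^4P+\frac\delta2P^\perp ,
\]
and the min--max principle gives the second inequality.
\end{proof}

\subsection{Weak tunnelling}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
We apply Theorem~\ref{thm:AES} at fixed $\ve$. The limit Hamiltonian is $H^\ve=\ve^2\mathcal C+h_\ve$ with $h_\ve=\dd\Gamma(E)+\ve T(\theta)$. For small $\ve$, analytic perturbation theory gives a simple ground state of $h_\ve(\theta)$ with gap at least $\Delta_*/2$. The vector $\chi_\ve=P\Omega_{\mathcal F}/\|P\Omega_{\mathcal F}\|$ satisfies \eqref{eq:parity} and is invariant under common shifts. Moreover $\chi_\ve=\Omega_{\mathcal F}+O(\ve)$ in $C^2(\mathbb T^I;\mathcal F)$.

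From \eqref{eq:h} we compute
\[
T(\theta)\Omega_{\mathcal F}=\sum_{i<i',\,\sigma}\sigma\iint\Big(e^{\ii(\theta_i-\theta_{i'})}\tau_{ii'}u_iv_{i'}+e^{-\ii(\theta_i-\theta_{i'})}\overline{\tau_{ii'}}\,v_iu_{i'}\Big)a_{i\sigma}^*(x)a_{i',-\sigma}^*(y)\,\Omega_{\mathcal F}\,\dd x\,\dd y .
\]
This vector is orthogonal to $\Omega_{\mathcal F}$. Using $2u_iv_i=\Delta_i/E_i$ and $2(u_i^2v_{i'}^2+v_i^2u_{i'}^2)=1-\xi_i\xi_{i'}/(E_iE_{i'})$, we obtain the ground state energy
\begin{equation}\label{eq:second}
e_\ve(\theta)=-\ve^2\big\la T(\theta)\Omega_{\mathcal F},\dd\Gamma(E)^{-1}T(\theta)\Omega_{\mathcal F}\big\ra+O(\ve^3)=\ve^2V_J(2\theta)+O(\ve^3).
\end{equation}

The map $\psi\mapsto\psi\chi_\ve$, with $\psi$ evaluated at $\varphi=2\theta$, is unitary from $\ell^2(\mathbb Z_0^I)$ onto $\ran P$. By \eqref{eq:second} and the bound on the derivatives of $\chi_\ve$,
\begin{equation}\label{eq:residual}
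\big\|H^\ve(\psi\chi_\ve)-\ve^2(H_\cir\psi)\chi_\ve\big\|\le C\ve^3\|(1+|m|)\psi\| .
\end{equation}
So $\ve^{-2}H^\ve_P$ differs from $H_\cir$ by a form bounded by $C\ve(H_\cir+C)$. This gives $\lambda_j(H_P^\ve)=\ve^2\lambda_j(H_\cir)+O(\ve^3)$. Since $e_*=O(\ve^2)$, Lemma~\ref{lem:BO} proves (i).

For (ii), note that $\|(1+|m|^2)\psi_t\|$ is bounded on $[-t_0,t_0]$. This follows from the Dyson series, since $\mathcal C(2m)$ is diagonal and $V_J$ is a trigonometric polynomial. The constant in \eqref{eq:residual} is uniform for bounded $q$, and $\chi_\ve$ does not depend on $q$. Hence
\[
\big\|(\ii\ve^2\partial_t-H^\ve(t))\psi_t\chi_\ve\big\|\le C\ve^3 .
\]
By Duhamel's formula, the solution of $\ii\ve^2\partial_t\Psi_t=H^\ve(t)\Psi_t$ with $\Psi_0=\psi_0\chi_\ve$ stays within $C\ve$ of $\psi_t\chi_\ve$. Replacing $\chi_\ve$ by $\Omega_{\mathcal F}$ costs another $O(\ve)$. To finish, expand the square of the norm in (ii), and use Theorem~\ref{thm:AES}(ii) together with $\|\mathcal I_N\psi\|\to\|\psi\|$.
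\end{proof}

\subsection{Finite transparency}

For two islands, all quantities depend only on $\theta=\theta_1-\theta_2$, and the charging energy is $E_C(-\ii\partial_\theta-2n_g)^2$. The following lemma is proved in Appendix~\ref{app:Andreev}.

\begin{lemma}\label{lem:Andreev}
In the setting of Theorem~\ref{thm:transmon}, $h(\theta)$ has a simple ground state, with a gap that is uniform in $\theta$. Its energy is $e(\theta)=e(0)+U(2\theta)$, where
\[
U(\varphi)=-\frac1{2\pi}\sum_\alpha\int_{\mathbb R}\log\Big(1-s_\alpha(\omega)\sin^2\frac\varphi2\Big)\,\dd\omega .
\]
\end{lemma}

The function $U$ is smooth, even and nonnegative, and it vanishes only on $2\pi\mathbb Z$. Expanding the logarithm gives $U''(0)=E_J$ and $U''''(0)=-\beta E_J$.

\begin{proof}[Proof of Theorem~\ref{thm:transmon}]
Choose a smooth normalized ground state $\chi(\theta)$, $\theta\in\mathbb R$, with $\la\chi,\chi'\ra=0$. Then $\chi(\theta+\pi)=e^{\ii\vartheta}\Pi_1\chi(\theta)$ for a constant $\vartheta$. The operator $h(\theta)$ commutes with spin rotations, so its simple ground state is a singlet. In particular $\Pi_1\Pi_2\chi=\chi$, and the two conditions \eqref{eq:parity} coincide for functions $\psi\chi$. They say that $\psi(\theta+\pi)=e^{-\ii\vartheta}\psi(\theta)$.

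After a gauge transformation, $H_P$ therefore becomes
\[
4E_C(-\ii\partial_\varphi-n_g')^2+e(0)+U(\varphi)+E_CW(\varphi)\qquad\text{on }L^2(\mathbb R/2\pi\mathbb Z),
\]
with a constant $n_g'$ and $W(2\theta)=\|\chi'(\theta)\|^2$. Complex conjugation on $\mathcal F$ maps $h(\theta)$ to $h(-\theta)$, so $W$ is even. Hence $|W-W(0)|\le CU$. It follows that $H_P-e(0)-E_CW(0)$ lies between $(1-CE_C)H_U$ and $(1+CE_C)H_U$, where
\[
H_U=4E_C(-\ii\partial_\varphi-n_g')^2+U .
\]

The potential $U$ has a single, nondegenerate minimum, and $n_g'$ can be gauged away near it. For such an operator, each fixed eigenvalue has an asymptotic expansion given by perturbation theory around the harmonic oscillator \cite{Si,HS}. In the $j$-th oscillator state, the expectation of $\varphi^4$ is $(2E_C/E_J)(6j^2+6j+3)$. Thus
\[
\lambda_j(H_U)=\Big(j+\frac12\Big)\sqrt{8E_JE_C}-\frac{\beta E_C}4(2j^2+2j+1)+O(E_C^{3/2}).
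\]
In particular $\lambda_j(H_P)-e(0)=O(E_C^{1/2})$. Lemma~\ref{lem:BO} with $\ve^2=E_C$ gives
\[
\lambda_j(H_\AES)=e(0)+E_CW(0)+\lambda_j(H_U)+O(E_C^{3/2}).
\]
Subtract the same formula for $j=0$ and apply Theorem~\ref{thm:AES}(i).
\end{proof}

\appendix

\section{Conditioned Bernoulli measures}\label{app:prob}

The coupling below is that of Broman, van de Brug, Kager and Meester \cite{BBKM}. Such couplings are used for concentration inequalities in \cite{AP}. We combine it with the martingale method, as used by Lee and Yau \cite{LY} for equal weights.

\begin{proof}[Proof of Lemma~\ref{lem:BL}]
(i) Let $A$ and $A'$ be independent, with laws $\mu_r$ and $\mu_{r+1}$, and choose $l$ uniformly in $A'\setminus A$. Condition on $A\cap A'$ and $A\cup A'$. The symmetric difference has some odd size $2s+1$. All ways of splitting it into $A\setminus A'$, of size $s$, and $A'\setminus A$, of size $s+1$, have the same weight. So $(A\setminus A')+l$ and $A'\setminus A$ are both uniform subsets of size $s+1$. Hence $A+l$ has the same law as $A'$.

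For $l\notin A$ we have $\mathbb P(l\,|\,A)=\sum_{A'\ni l}\mu_{r+1}(A')/|A'\setminus A|$. Exchanging two points $l,l'\notin A$ preserves $|A'\setminus A|$, and changes the weight of $A'$ by a factor of at most $\kappa$. Thus $\mathbb P(l\,|\,A)\le\kappa\,\mathbb P(l'\,|\,A)$, and summing over $l'$ gives the bound. For removal, pass to complements, which have the weights $1/z_k$.

(ii) Reveal the occupation variables one at a time, in a uniformly random order that is independent of $A$. The variance and the entropy are the sums of their expected increments. Consider a step at which the unrevealed set $\Lambda'$ has $m$ points, of which $r'$ belong to $A$. The increments vanish unless $0<r'<m$.

The conditional law is $\mu_{r'}$ on $\Lambda'$, and we write $\mathcal D'_{kl}$ for the corresponding terms. Let $k$ be the next point, and let $p$ be the conditional probability that $k\in A$. Exchanging $k$ with the other points shows that $p\ge r'/(\kappa m)$ and $1-p\le\kappa(m-r')/m$.

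Let $y_1$ and $y_0$ be the conditional means of $f$ given $k\in A$ and $k\notin A$. The variance increment is $p(1-p)(y_1-y_0)^2$. If $y_1,y_0$ denote the conditional $L^2$ norms instead, the entropy increment is at most $\frac12(y_1-y_0)^2$. This is the two-point logarithmic Sobolev inequality \cite{DS}, whose optimal constant $\frac{p(1-p)}{1-2p}\log\frac{1-p}p$ is at most $\frac12$. In both cases, the coupling (i) on $\Lambda'\setminus\{k\}$ gives
\[
(y_1-y_0)^2\le\frac\kappa{p\,(m-r')}\sum_{l\in\Lambda'}\mathcal D'_{kl}.
\]
After averaging over $k\in\Lambda'$, the two increments are at most
\[
\frac{\kappa^2}{m^2}\sum_{k,l\in\Lambda'}\mathcal D'_{kl}\qquad\text{and}\qquad\frac{\kappa^2}{2r'(m-r')}\sum_{k,l\in\Lambda'}\mathcal D'_{kl}.
\]

We now take expectations, first over $\Lambda'$ with $A$ fixed. A given pair of points lies in $\Lambda'$ with probability $m(m-1)/(|\Lambda|(|\Lambda|-1))$. So the first expression has expectation at most $\kappa^2\sum\mathcal D_{kl}/(|\Lambda|(|\Lambda|-1))$.

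The second expression is $\kappa^2/2$ times the mean of $|f(A)-f(A-k+l)|^2$ for a uniform pair $(k,l)\in(A\cap\Lambda')\times(\Lambda'\setminus A)$. By symmetry, each pair in $A\times(\Lambda\setminus A)$ is selected with probability at most $1/(r(|\Lambda|-r))$. So its expectation is at most $\kappa^2\sum\mathcal D_{kl}/(2r(|\Lambda|-r))$. Summing over $m=2,\dots,|\Lambda|$ proves both inequalities.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:CLT}]
Let $\mathbb E$ be the expectation for the unconditioned independent variables. Fourier inversion gives
\[
2\pi\sqrt N\,\mathbb E\big[e^{X_N(g)}\mathbf 1_{|A|=n}\big]=\int_{|s|\le\pi\sqrt N}\mathbb E\big[e^{X_N(g)+\ii s(|A|-n)/\sqrt N}\big]\,\dd s .
\]
By \eqref{eq:gapeq}, the integrand converges pointwise to $\exp(\frac12\int\varrho^2(g+\ii s)^2)$. It is bounded by $Ce^{-cs^2}$, since the Bernoulli parameters stay away from $0$ and $1$ after tilting by $e^{X_N(g)}$. We integrate and divide by the same expression for $g=0$. This gives $\mu[e^{X_N(g)}]\to\exp(\frac12\|g\|_{\mathfrak k}^2)$, also when the $g_k$ are perturbed by a uniform $o(1)$. Convergence of the moment generating functions proves (i).

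The same Fourier argument gives the local limit theorem for each unconditioned block sum $|A\cap\Lambda_b|$, and for $|A|$. The probability $\mu(Y_N=y)$ is the product of the $L$ block probabilities divided by the probability that $|A|=n$. This proves (ii).
\end{proof}

\section{The ground state energy of the multichannel junction}\label{app:Andreev}

The following computation is a finite-bandwidth version of the usual one for Andreev levels \cite{Be,CML}.

\begin{proof}[Proof of Lemma~\ref{lem:Andreev}]
Let $\sigma_x,\sigma_z$ be Pauli matrices. In terms of the Nambu fields $(d_{i\up},d_{i\dn}^*)$, and up to a constant independent of $\theta$, the operator $h(\theta)$ is the quadratic Hamiltonian associated with $\mathfrak b(\theta)=\mathfrak b_0+\mathfrak v(\theta)$. Here $\mathfrak b_0=\xi\sigma_z-\Delta\sigma_x$ on each island, and $\mathfrak v$ has the off-diagonal blocks
\[
\mathfrak v_{12}=\mathfrak v_{21}^*=\sum_\alpha\tau_\alpha|f_\alpha\ra\la f_\alpha|\otimes\Sigma,\qquad\Sigma=\sigma_ze^{\ii\theta\sigma_z}.
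\]
Since $\xi$ is uniformly distributed on $[-D,D]$ in each channel,
\[
\mathfrak g_\alpha:=\tau_\alpha\la f_\alpha,(\ii\omega-\mathfrak b_0)^{-1}f_\alpha\ra=-x_\alpha(\omega)\,\frac{\ii\omega-\Delta\sigma_x}{\sqrt{\omega^2+\Delta^2}} .
\]
The $2\times2$ matrix $\mathfrak g_\alpha\Sigma\mathfrak g_\alpha\Sigma^*$ has determinant $x_\alpha^4$ and trace $-2x_\alpha^2(\omega^2+\Delta^2\cos2\theta)/(\omega^2+\Delta^2)$. Hence
\begin{equation}\label{eq:det}
\det\big(1-(\ii\omega-\mathfrak b_0)^{-1}\mathfrak v(\theta)\big)=\prod_\alpha\det(1-\mathfrak g_\alpha\Sigma\mathfrak g_\alpha\Sigma^*)=\prod_\alpha(1+x_\alpha^2)^2\big(1-s_\alpha\sin^2\theta\big).
\end{equation}
At $\omega=0$ this is positive, because $s_\alpha(0)=\mathcal T_\alpha(0)<1$. So $\mathfrak b(\theta)$ is invertible, and by compactness its inverse is bounded uniformly in $\theta$.

For an invertible Hermitian matrix $\mathfrak b$, the second quantization has a simple ground state with energy $\frac12(\tr\mathfrak b-\tr|\mathfrak b|)$ and gap $\|\mathfrak b^{-1}\|^{-1}$. For two such matrices of the same size,
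\begin{equation}\label{eq:trlog}
\frac12\big(\tr|\mathfrak b|-\tr|\mathfrak b'|\big)=\frac1{2\pi}\int_{\mathbb R}\log\Big|\frac{\det(\ii\omega-\mathfrak b)}{\det(\ii\omega-\mathfrak b')}\Big|\,\dd\omega .
\end{equation}

To reduce to matrices, approximate $\xi$ uniformly by step functions that are symmetrically distributed in each channel. For such a function, $h(\theta)$ is the sum of a finite-dimensional quadratic Hamiltonian and of free quasiparticles with energies at least $\Delta$. Formula \eqref{eq:det} still holds, with $x_\alpha$ replaced by a Riemann sum, and the inverses of the $\mathfrak b(\theta)$ remain uniformly bounded. Since $\tr\mathfrak v=0$, formulas \eqref{eq:det} and \eqref{eq:trlog} give the lemma for the approximations, with a uniform gap.

Under the approximation, $\dd\Gamma(E)$ changes by a factor $1+o(1)$ in the sense of forms, and $T(\theta)$ changes by $o(1)$ in norm. So the two lowest min--max values of $h(\theta)$ converge. The integrals converge by dominated convergence, and the lemma follows.
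\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AP} R. Adamczak and B. Polaczyk. Concentration inequalities for some negatively dependent binary random variables. arXiv:2108.12636.

\bibitem{Al} R. Alicki. BCS model of Cooper pair box. arXiv:1002.3924.

\bibitem{AB} V. Ambegaokar and A. Baratoff. Tunneling between superconductors. \textit{Phys. Rev. Lett.} 10 (1963), 486.

\bibitem{AES} V. Ambegaokar, U. Eckern, and G. Sch\"on. Quantum dynamics of tunneling between superconductors. \textit{Phys. Rev. Lett.} 48 (1982), 1745.

\bibitem{An} P.W. Anderson. Random-phase approximation in the theory of superconductivity. \textit{Phys. Rev.} 112 (1958), 1900.

\bibitem{BIZ} \'A. B\'acsi, T. Ili\v cin, and R. \v Zitko. Systematic Schrieffer--Wolff-transformation approach to Josephson junctions: quasiparticle effects and Josephson harmonics. arXiv:2509.12706.

\bibitem{BCS} J. Bardeen, L.N. Cooper, and J.R. Schrieffer. Theory of superconductivity. \textit{Phys. Rev.} 108 (1957), 1175.

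\bibitem{BBD} R. Bauerschmidt, T. Bodineau, and B. Dagallier. Kawasaki dynamics beyond the uniqueness threshold. arXiv:2310.04609.

\bibitem{Be} C.W.J. Beenakker. Universal limit of critical-current fluctuations in mesoscopic Josephson junctions. \textit{Phys. Rev. Lett.} 67 (1991), 3836.

\bibitem{BCFNV} F. Benatti, F. Carollo, R. Floreanini, H. Narnhofer, and F. Valiera. A quantum fluctuation description of charge qubits. \textit{New J. Phys.} 26 (2024), 013057.

\bibitem{Bo} N.N. Bogoliubov. On some problems of the theory of superconductivity. \textit{Physica} 26 (1960), S1.

\bibitem{BBKM} E. Broman, T. van de Brug, W. Kager, and R. Meester. Stochastic domination and weak convergence of conditioned Bernoulli random vectors. arXiv:1109.5845.

\bibitem{Ca} P. Caputo. Spectral gap inequalities in product spaces with conservation laws. \textit{Adv. Stud. Pure Math.} 39 (2004), 53.

\bibitem{CDS} J.-M. Combes, P. Duclos, and R. Seiler. The Born--Oppenheimer approximation. In \textit{Rigorous Atomic and Molecular Physics}, Plenum, 1981.

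\bibitem{CML} J.C. Cuevas, A. Mart\'in-Rodero, and A. Levy Yeyati. Hamiltonian approach to the transport properties of superconducting quantum point contacts. \textit{Phys. Rev. B} 54 (1996), 7366.

\bibitem{vDR} J. von Delft and D.C. Ralph. Spectroscopy of discrete energy levels in ultrasmall metallic grains. \textit{Phys. Rep.} 345 (2001), 61.

\bibitem{De} J. Derezi\'nski. Bosonic quadratic Hamiltonians. \textit{J. Math. Phys.} 58 (2017), 121101.

\bibitem{DS} P. Diaconis and L. Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. \textit{Ann. Appl. Probab.} 6 (1996), 695.

\bibitem{ESA} U. Eckern, G. Sch\"on, and V. Ambegaokar. Quantum dynamics of a superconducting tunnel junction. \textit{Phys. Rev. B} 30 (1984), 6419.

\bibitem{Ha} R. Haag. The mathematical structure of the Bardeen--Cooper--Schrieffer model. \textit{Nuovo Cimento} 25 (1962), 287.

\bibitem{HP} C. Hainzl and R. Panza. A simple derivation of the zero-temperature BCS functional from the reduced BCS Hamiltonian. arXiv:2609.04060.

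\bibitem{HS} B. Helffer and J. Sj\"ostrand. Multiple wells in the semi-classical limit I. \textit{Comm. Partial Differential Equations} 9 (1984), 337.

\bibitem{He} K. Hepp. Two models for Josephson oscillators. \textit{Ann. Phys.} 90 (1975), 285.

\bibitem{Jos} B.D. Josephson. Possible new effects in superconductive tunnelling. \textit{Phys. Lett.} 1 (1962), 251.

\bibitem{Koch} J. Koch et al. Charge-insensitive qubit design derived from the Cooper pair box. \textit{Phys. Rev. A} 76 (2007), 042319.

\bibitem{Kr} A. Kringh\o j et al. Anharmonicity of a gatemon qubit with a few-mode Josephson junction. arXiv:1703.05643.

\bibitem{LY} T.-Y. Lee and H.-T. Yau. Logarithmic Sobolev inequality for some models of random walks. \textit{Ann. Probab.} 26 (1998), 1855.

\bibitem{LPS} Y.-C. Liao, B.J. Powell, and T.M. Stace. Circuit quantisation from first principles. arXiv:2411.12236.

\bibitem{NNS} P.T. Nam, M. Napi\'orkowski, and J.P. Solovej. Diagonalization of bosonic quadratic Hamiltonians by Bogoliubov transformations. \textit{J. Funct. Anal.} 270 (2016), 4340.

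\bibitem{Na} H. Narnhofer. Josephson junction revisited. \textit{\"Osterreich. Akad. Wiss. Sitzungsber. Abt. II} 214 (2005), 161.

\bibitem{Ri} R.W. Richardson. Pairing in the limit of a large number of particles. \textit{J. Math. Phys.} 18 (1977), 1802.

\bibitem{Si} B. Simon. Semiclassical analysis of low lying eigenvalues I. Non-degenerate minima: asymptotic expansions. \textit{Ann. Inst. H. Poincar\'e A} 38 (1983), 295.

\bibitem{Te} S. Teufel. \textit{Adiabatic Perturbation Theory in Quantum Dynamics}. Lecture Notes in Mathematics 1821, Springer, 2003.

\end{thebibliography}
\end{document}
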